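\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\mad}{\operatorname{mad}}
\newcommand{\ch}{\omega}
\newcommand{\nch}{\omega^*}

\title{\bf $(3,1)^*$-choosability of planar graphs with adjacent $4$-cycles, and of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(k,d)^*$-choosable if, whenever every vertex is offered a list of $k$ colors, the vertices can be colored from their lists so that each has at most $d$ neighbors of its own color. Chen and Raspaud showed that a planar graph is $(3,1)^*$-choosable if none of its $4$-cycles shares an edge with a triangle or with another $4$-cycle.

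We remove the condition on pairs of $4$-cycles and weaken the condition on triangles. It is enough that every triangle either has no edge on a $4$-cycle, or meets no other triangle and has at most two edges on $4$-cycles. We also prove that every graph of maximum average degree at most $29/7$ is $(3,1)^*$-choosable, whereas the theorem of Hendrey and Wood requires it to be less than $4$. The same argument improves their bound for all $k\ge2$ and $d\ge1$, and it shows that planar graphs whose triangles are at distance at least $3$ are $(3,1)^*$-choosable. The question of Xu and Zhang on planar graphs without adjacent triangles remains open.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Two cycles are \emph{adjacent} if they share an edge, and they \emph{intersect} if they share a vertex. The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a nonempty subgraph of $G$.

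Suppose that each vertex $v$ of $G$ is given a list $L(v)$ of colors. An \emph{$(L,d)^*$-coloring} picks a color from each list in such a way that no vertex shares its color with more than $d$ of its neighbors. We call $G$ \emph{$(k,d)^*$-choosable} if such a coloring exists whenever all lists have size at least $k$. We call it \emph{$(k,d)^*$-colorable} if one exists when all lists are $\{1,\dots,k\}$.

Cowen, Cowen and Woodall \cite{CCW} showed that planar graphs are $(3,2)^*$-colorable but need not be $(3,1)^*$-colorable. For lists, planar graphs are $(3,2)^*$-choosable by theorems of \v{S}krekovski \cite{S1} and of Eaton and Hull \cite{EH}, and $(4,1)^*$-choosable by a theorem of Cushing and Kierstead \cite{CK}. This leaves the problem of finding classes of planar graphs that are $(3,1)^*$-choosable. \v{S}krekovski \cite{S2} settled the triangle-free case. Lih et al.\ \cite{LSWZ} and Dong and Xu \cite{DX} treated graphs with no $4$-cycle and no $l$-cycle, for $5\le l\le9$. These results have been strengthened to decompositions into a matching and a $2$-degenerate graph \cite{LLWZ,XZhu}. Wang and Xu \cite{WX} showed that excluding $4$-cycles is enough. Much of this work is directed at the following question of Xu and Zhang \cite{XZ}.

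\begin{question}\label{Q}
Must a planar graph in which no two triangles are adjacent be $(3,1)^*$-choosable?
\end{question}

Chen, Raspaud and Wang \cite{CRW} answered it positively for graphs with no $6$-cycle. The result closest to ours is due to Chen and Raspaud \cite{CR}: a planar graph is $(3,1)^*$-choosable if no $4$-cycle is adjacent to a triangle and no two $4$-cycles are adjacent. Our main theorem drops the second hypothesis and relaxes the first.

\begin{theorem}\label{main}
Let $G$ be a planar graph in which every triangle $T$ satisfies at least one of the following:

{\rm (i)} no edge of $T$ lies on a $4$-cycle;

{\rm (ii)} some edge of $T$ lies on no $4$-cycle, and $T$ intersects no other triangle.

\noindent Then $G$ is $(3,1)^*$-choosable.
\end{theorem}

The first of the two special cases below already contains the choosability theorems of \cite{CR,DX,LSWZ,S2,WX} quoted above. The second allows $4$-cycles to be adjacent both to each other and to triangles.

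\begin{corollary}\label{cor1}
Every planar graph in which no $4$-cycle is adjacent to a triangle is $(3,1)^*$-choosable.
\end{corollary}

\begin{corollary}\label{cor2}
A planar graph without intersecting triangles is $(3,1)^*$-choosable, provided that no triangle has all three of its edges on $4$-cycles.
\end{corollary}

A second line of work replaces planarity by sparseness. Improving a bound of Havet and Sereni \cite{HS}, Hendrey and Wood \cite{HW} proved that $G$ is $(k,d)^*$-choosable if $\mad(G)<\frac{2d+2}{d+2}\,k$. For $(k,d)=(3,1)$ this reads $\mad(G)<4$. To our knowledge it is the best bound known, and we improve it.

\begin{theorem}\label{madthm}
Let $k\ge2$ and $d\ge1$ be integers, and put $q=(d+1)k-1$. Every graph $G$ with
\[
\mad(G)\le\frac{2(q^2+q-1)}{(d+2)q-1}
\]
is $(k,d)^*$-choosable. In particular, $G$ is $(3,1)^*$-choosable if $\mad(G)\le\frac{29}{7}$, and $(2,1)^*$-choosable if $\mad(G)\le\frac{11}{4}$.
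\end{theorem}

The bound of \cite{HW} equals $2(q+1)/(d+2)$. Ours is larger because $q>d+1$. For the graphs of Corollary \ref{cor1}, Euler's formula gives only $\mad(G)<\frac{30}7$, which is why Theorem \ref{main} needs its own proof. On the other hand, the proof of Theorem \ref{madthm} gives a planar result with no hypothesis on $4$-cycles.

\begin{corollary}\label{cor3}
Every planar graph in which any two triangles are at distance at least $3$ is $(3,1)^*$-choosable.
\end{corollary}

We do not settle Question \ref{Q}, even for graphs without intersecting triangles. Nor do we claim that Theorem \ref{madthm} is sharp. The constant $\frac{11}4$ cannot be raised above $\frac{14}5$, the exact threshold for $(2,1)^*$-colorability found by Borodin, Kostochka and Yancey \cite{BKY}. The constant $\frac{29}7$ cannot be raised to $\frac{68}{15}$, by a standard example (see \cite{Wood}): join each vertex of the complete binary tree on $15$ vertices to all its ancestors. This graph has maximum average degree $\frac{68}{15}$ and is not $(3,1)^*$-colorable.

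Both proofs use Lov\'asz's idea \cite{L} of minimizing the number of monochromatic edges. Hendrey and Wood \cite{HW} used it to order the vertices of a minimal counterexample. For Theorem \ref{main} we refine their ordering by means of a tie-breaking argument, and then discharge with weights that depend on the ordering. For Theorem \ref{madthm} we use the potential method with vertex capacities, which was developed for defective colorings with two colors in \cite{BKY,JKMX,KXZ}, among other papers.

\section{Notation}

We write $\deg(v)$ for the degree of a vertex $v$ and $N(v)$ for its neighborhood. For $A\subseteq V(G)$, the number of neighbors of $v$ in $A$ is $\deg_A(v)$, the subgraph induced by $A$ is $G[A]$, and $e(A)$ is the number of edges of $G[A]$. An edge is \emph{monochromatic} if its ends have the same color.

In a connected plane graph, $F(G)$ is the set of faces and $\deg(f)$ is the length of the boundary walk of a face $f$. The terms \emph{$k$-vertex} and \emph{$k$-face} refer to degree exactly $k$, and \emph{$k^+$-face} to degree at least $k$. A \emph{corner} at $v$ is the angle between two consecutive edges around $v$. Each corner belongs to one face, and $f$ has $\deg(f)$ corners. A $3$-face is \emph{isolated} if it shares no vertex with another $3$-face.

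Given a linear order of $V(G)$, let $\deg^-(v)$ be the number of neighbors of $v$ that precede $v$. The \emph{surplus} of $v$ is
\[
\sigma(v)=\deg(v)+\deg^-(v)-6 .
\]
The \emph{last vertex} of a $3$-face is the one that comes after the other two.

\section{Proof of Theorem \ref{main}}

The hypothesis of Theorem \ref{main} passes to subgraphs. Suppose that the theorem fails, and let $G$ be a plane counterexample minimizing $|V(G)|+|E(G)|$. Fix lists $L(v)$ of size $3$ for which $G$ has no $(L,1)^*$-coloring. Then $G$ is connected, and each proper subgraph of $G$ has an $(L,1)^*$-coloring.

In Section \ref{red} we construct a linear order of $V(G)$. Give each vertex $v$ the weight $\ch(v)=10\sigma(v)$ and each face $f$ the weight $\ch(f)=15(\deg(f)-4)$. Since $\sum_v\deg^-(v)=|E(G)|$, Euler's formula yields
\begin{equation}\label{euler}
\sum_{x\in V(G)\cup F(G)}\ch(x)=10\bigl(3|E(G)|-6|V(G)|\bigr)+15\bigl(2|E(G)|-4|F(G)|\bigr)=-120 .
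\end{equation}
In Section \ref{dis} we move weight around until every vertex and face has nonnegative weight, which contradicts \eqref{euler}.

\subsection{Reducible configurations of $G$}\label{red}

The two parts of the first lemma come from \cite{LSWZ} and \cite{CR}, respectively. We include the short proofs.

\begin{lemma}\label{basic}
{\rm (A1)} Every vertex of $G$ has degree at least $3$.

{\rm (A2)} No triangle of $G$ consists of three $4$-vertices.
\end{lemma}

\begin{proof}
(A1) If $\deg(v)\le2$, color $G-v$ and give $v$ a color that is absent from $N(v)$.

(A2) Let $T=v_1v_2v_3$ be such a triangle, and let $\pi$ be an $(L,1)^*$-coloring of $G-v_1v_2$. For each $i$, choose $\alpha_i\in L(v_i)$ that appears on neither of the two neighbors of $v_i$ outside $T$. If the $\alpha_i$ are not all equal, recolor each $v_i$ with $\alpha_i$. Otherwise let $\alpha$ be their common value. Since $v_1v_3v_2$ is a path in $G-v_1v_2$, some $v_i$ has $\pi(v_i)\ne\alpha$. Keep its color and recolor the other two vertices of $T$ with $\alpha$. In both cases we obtain an $(L,1)^*$-coloring of $G$, a contradiction.
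\end{proof}

Two adjacent triangles would violate both (i) and (ii). By (A1), every face of degree at most $4$ is bounded by a cycle, and distinct $3$-faces are bounded by distinct triangles. Hence we have the following.

\begin{observation}\label{obs}
{\rm (a)} No two triangles of $G$ share an edge.

{\rm (b)} Every $3$-face shares an edge with a $5^+$-face.

{\rm (c)} If a $3$-face is not isolated, then each of its edges lies on a $5^+$-face.
\end{observation}

\begin{definition}
For $A\subseteq V(G)$ and $v\notin A$, put $\mu_A(v)=\deg(v)+\deg_A(v)$. The vertex $v$ is \emph{$A$-tight} if $\mu_A(v)=6$. It is an \emph{$A$-hinge} if it is a $4$-vertex with exactly two neighbors in $A$ and its other two neighbors are adjacent.
\end{definition}

Hendrey and Wood \cite{HW} observed that for every $A\ne V(G)$, some $v\notin A$ has $\mu_A(v)\ge6$. The next lemma, which is the key to the proof, says more when no vertex exceeds this value.

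\begin{lemma}\label{key}
Let $A$ be a proper subset of $V(G)$, possibly empty, such that $\mu_A(v)\le6$ for all $v\notin A$. Then there is a nonempty set $S$ of $A$-tight vertices, none of them an $A$-hinge, such that $\mu_{A\cup S}(u)\ge6$ for every vertex $u\notin A\cup S$ with a neighbor in $S$.
\end{lemma}

\begin{proof}
Suppose that there is no such set. Put $B=V(G)\setminus A$, and let $S_1$ be the set of all $A$-tight vertices that are not $A$-hinges. As long as $S_i\ne\emptyset$, our assumption gives adjacent vertices $v_i\in S_i$ and $u_i\in B\setminus S_i$ with
\begin{equation}\label{ui}
\mu_{A\cup S_i}(u_i)\le5 ,
\end{equation}
and we put $S_{i+1}=S_i\setminus\{v_i\}$. Thus $S_1=\{v_1,\dots,v_m\}$ for some $m\ge0$, and $S_i=\{v_i,\dots,v_m\}$. By \eqref{ui}, no $u_i$ is $A$-tight, so no $u_i$ belongs to $S_1$.

A vertex of $B$ with at least three neighbors in $A$ would be an $A$-tight $3$-vertex with no neighbor in $B$. It would belong to $S_1$, which is impossible because each $v_i$ is adjacent to $u_i\in B$. So $\ell(v):=3-\deg_A(v)$ is positive for all $v\in B$.

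Take an $(L,1)^*$-coloring $\pi$ of $G[A]$. For $v\in B$, choose a set $L'(v)\subseteq L(v)$ of exactly $\ell(v)$ colors that do not appear on the neighbors of $v$ in $A$. Note that
\begin{equation}\label{degB}
\deg_B(v)=2\ell(v)+\mu_A(v)-6\le 2\ell(v),
\end{equation}
with equality precisely when $v$ is $A$-tight.

The \emph{rank} of an edge of $G[B]$ is the largest $i$ such that $v_i$ is one of its ends, and is $0$ if it has no end in $S_1$. For a coloring of $G[B]$ from the lists $L'$, let $n_r$ be the number of monochromatic edges of rank $r$. Choose such a coloring $\varphi$ so that
\begin{itemize}
\item[(1)] the total number of monochromatic edges is minimum, and
\item[(2)] subject to this, $(n_0,n_1,\dots,n_m)$ is lexicographically largest.
\end{itemize}

Call $v\in B$ \emph{overloaded} if at least two of its neighbors in $B$ have color $\varphi(v)$. If $v$ is overloaded, then by minimality every color of $L'(v)$ appears at least twice on $N(v)\cap B$. By \eqref{degB}, the vertex $v$ is then $A$-tight, each color of $L'(v)$ appears exactly twice on $N(v)\cap B$, and no other color appears there.

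\emph{No $v_i$ is overloaded.} Suppose that $v_i$ is. Then $\varphi(u_i)\in L'(v_i)$. First give $v_i$ the color $\varphi(u_i)$, which may be its present color. This preserves the total number of monochromatic edges and affects only edges of rank at least $i$. The edge $u_iv_i$ is now monochromatic. By \eqref{ui} and \eqref{degB},
\[
\deg_B(u_i)+\deg_{S_i}(u_i)\le2\ell(u_i)-1 .
\]
Count each neighbor of $u_i$ in $S_i$ twice and each other neighbor in $B$ once. Then some color $\alpha\in L'(u_i)$ is counted at most once. So $\alpha$ appears on at most one neighbor of $u_i$ in $B$, and on none in $S_i$.

Now recolor $u_i$ with $\alpha$. The edge $u_iv_i$ ceases to be monochromatic, and at most one edge becomes monochromatic. By minimality, no other edge ceases to be monochromatic, and exactly one edge $u_iw$ becomes so. Since $u_i\notin S_1$ and $w\notin S_i$, this edge has rank less than $i$. After the two steps the total is unchanged, one of $n_0,\dots,n_{i-1}$ has increased, and none of them has decreased. This contradicts the choice of $\varphi$.

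Hence every overloaded vertex is an $A$-hinge. If an $A$-hinge is overloaded, then it forms a monochromatic triangle with its two neighbors in $B$. All three vertices of this triangle are overloaded, so all are $A$-hinges, contrary to (A2). Therefore no vertex is overloaded. As no edge between $A$ and $B$ is monochromatic, $\pi$ and $\varphi$ together form an $(L,1)^*$-coloring of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{order}
There is a linear order of $V(G)$ with the following properties.

{\rm (B1)} Every vertex $v$ has $\sigma(v)\ge0$.

{\rm (B2)} Every triangle contains a vertex $v$ with $\sigma(v)\ge1$.

{\rm (B3)} If $v$ is a $4$-vertex with $\sigma(v)=0$, then its two later neighbors are not adjacent.
\end{lemma}

\begin{proof}
We build the order from the beginning. Let $A\ne V(G)$ be the set of vertices placed so far. If some $v\notin A$ has $\mu_A(v)\ge7$, place $v$ next; then $\sigma(v)\ge1$. Otherwise take a set $S$ as in Lemma \ref{key} and place its vertices next, in any order. For $v\in S$, the surplus $\sigma(v)$ is then the number of earlier neighbors of $v$ in $S$. This proves (B1).

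A vertex $v$ with $\sigma(v)=0$ was placed as a member of such a set $S$, and its earlier neighbors are exactly its neighbors in the corresponding set $A$. Since $v$ is not an $A$-hinge, (B3) holds.

For (B2), let $x,y,z$ be the vertices of a triangle in increasing order, and assume $\sigma(x)=\sigma(y)=0$. Let $A$ and $S$ be the sets from the step at which $x$ was placed. We have $y\notin S$, since otherwise $x$ would be an earlier neighbor of $y$ in $S$. So $y$ and $z$ both come after all of $S$. As $z$ is adjacent to $x\in S$, Lemma \ref{key} gives $\mu_{A\cup S}(z)\ge6$. The vertex $y$ is a further earlier neighbor of $z$, and hence $\sigma(z)\ge1$.
\end{proof}

\subsection{Discharging procedure}\label{dis}

Fix an order as in Lemma \ref{order}, and apply the following rules.

\medskip
\noindent (R1) For each of its corners, a $5^+$-face sends $3$ to the vertex at that corner.

\smallskip
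\noindent (R2) A vertex $v$ on an isolated $3$-face sends to that face $10\sigma(v)$ together with everything it receives by (R1).

\smallskip
\noindent (R3) Let $v$ lie on a $3$-face $f$ that is not isolated. Then $v$ sends $3$ to $f$. It sends a further $3$ if $v$ is the last vertex of $f$, and a further $3$ if $\sigma(v)\ge1$.

\medskip
Let $\nch$ be the resulting weight. We begin with the faces. Let $f$ be a $k$-face.

\smallskip
{\bf Case} $k\ge5$. By (R1), $\nch(f)=15(k-4)-3k=12(k-5)\ge0$.

\smallskip
{\bf Case} $k=4$. No rule involves $f$, so $\nch(f)=0$.

\smallskip
{\bf Case} $k=3$. Here $\ch(f)=-15$, and by (B2) some vertex of $f$ has positive surplus.
\begin{itemize}
\item Suppose that $f$ is isolated. By Observation \ref{obs}(b), some edge of $f$ lies on a $5^+$-face, and each end of that edge receives at least $3$ by (R1). By (B1) and (R2), $\nch(f)\ge-15+10+2\cdot3>0$.
\item Suppose that $f$ is not isolated. By (R3), $\nch(f)\ge-15+3\cdot3+3+3=0$.
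\end{itemize}

Now let $v$ be a vertex. If $v$ lies on no $3$-face, then $\nch(v)\ge0$ by (B1). If it lies on an isolated $3$-face, then it lies on no other $3$-face, and $\nch(v)=0$. So assume that $v$ lies on $t\ge1$ faces of degree $3$, none of them isolated, and that it is the last vertex of $t'$ of them. By Observation \ref{obs}(c), the corner that follows each of these faces clockwise around $v$ belongs to a $5^+$-face. Thus $v$ receives at least $3t$ by (R1).

\smallskip
{\bf Case} $\sigma(v)\ge1$. By Observation \ref{obs}(a), $\deg(v)\ge2t$ and $\deg^-(v)\ge2t'$. Hence
\[
t+t'\le\left\lfloor\frac{\sigma(v)+6}{2}\right\rfloor\le3\sigma(v).
\]
By (R3), $v$ sends $6t+3t'$. Therefore $\nch(v)\ge10\sigma(v)-3(t+t')>0$.

\smallskip
{\bf Case} $\sigma(v)=0$. By (R3), $v$ sends $3t+3t'$, so we may assume $t'\ge1$. Then $\deg^-(v)\ge2$, and the pair $(\deg(v),\deg^-(v))$ is $(3,3)$ or $(4,2)$. In the first case $t=1$ by Observation \ref{obs}(a). In the second case, another $3$-face at $v$ would have to contain both later neighbors of $v$, so $t=1$ by (B3). The two corners at $v$ on either side of its $3$-face are distinct, and both belong to $5^+$-faces by Observation \ref{obs}(c). So $v$ receives at least $6$ and sends $6$, which gives $\nch(v)\ge0$.

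\medskip
All final weights are nonnegative, contrary to \eqref{euler}. This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{madthm}}

Fix $k\ge2$ and $d\ge1$, and put
\[
q=(d+1)k-1,\qquad p=(d+2)q-1 .
\]
For the sake of induction we let the permitted defect depend on the vertex and on the color.

\begin{definition}
A \emph{capacity assignment} $\kappa$ for a graph $G$ gives each vertex $v$ a function $\kappa_v$ from the colors to $\{0,1,\dots,d+1\}$ that is nonzero on at most $k$ colors. Let $\ell(v)$ be the number of these colors, and let $s(v)=\sum_\alpha\kappa_v(\alpha)$. Thus $s(v)\le(d+1)\ell(v)\le q+1$.

A \emph{$\kappa$-coloring} is a coloring $\varphi$ in which each vertex $v$ has fewer than $\kappa_v(\varphi(v))$ neighbors of color $\varphi(v)$. The pair $(G,\kappa)$ is \emph{critical} if $G$ has no $\kappa$-coloring but every proper induced subgraph has one. The \emph{potential} of $X\subseteq V(G)$ is
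\[
\rho_\kappa(X)=\sum_{v\in X}\bigl(q\,s(v)-1\bigr)-p\,e(X).
\]
\end{definition}

\begin{theorem}\label{pot}
If $(G,\kappa)$ is critical, then $\rho_\kappa(V(G))\le-1$.
\end{theorem}

Theorem \ref{madthm} follows at once. Suppose that $G$ has no $(L,d)^*$-coloring, where all lists have size $k$. Let $\kappa_v$ equal $d+1$ on $L(v)$ and $0$ elsewhere. Some induced subgraph $H$ of $G$ is critical for $\kappa$, and Theorem \ref{pot} gives $p\,|E(H)|>(q^2+q-1)|V(H)|$. Hence $\mad(G)>2(q^2+q-1)/p$.

We need two known results. The first is a list version of a theorem of Lov\'asz \cite{L}.

\begin{lemma}\label{lovasz}
If $s(v)>\deg(v)$ for every vertex $v$, then $G$ has a $\kappa$-coloring.
\end{lemma}

\begin{proof}
Among the colorings $\varphi$ with $\kappa_v(\varphi(v))>0$ for all $v$, choose one that minimizes the number of monochromatic edges minus $\sum_v\kappa_v(\varphi(v))$. Since $s(v)>\deg(v)$, some color $\alpha$ appears on fewer than $\kappa_v(\alpha)$ neighbors of $v$. If $\varphi(v)$ were not such a color, recoloring $v$ with $\alpha$ would decrease the minimized quantity.
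\end{proof}

\begin{lemma}[Borodin \cite{B}; Erd\H{o}s, Rubin and Taylor \cite{ERT}]\label{ert}
Let $G$ be a $2$-connected graph that is neither complete nor an odd cycle. If $|L(v)|\ge\deg(v)$ for all $v$, then $G$ has a proper coloring from the lists $L$.
\end{lemma}

Suppose that Theorem \ref{pot} fails, and let $(G,\kappa)$ be a counterexample with as few vertices as possible. Write $V=V(G)$ and $\rho=\rho_\kappa$, so that $\rho(V)\ge0$. A critical pair on one vertex has $s(v)=0$ and potential $-1$, so $|V|\ge2$. By criticality, $G$ is connected and $\ell(v)\ge1$ for all $v$. Moreover,
\begin{equation}\label{low}
\deg(v)\ge\ell(v)\qquad\text{for all }v\in V,
\end{equation}
since otherwise a $\kappa$-coloring of $G-v$ could be extended by giving $v$ a color absent from $N(v)$.

\subsection{Reducible configurations of $(G,\kappa)$}

Call a vertex $y$ \emph{rigid} if $\kappa_y$ takes only the values $0$ and $1$, and \emph{flexible} otherwise. Let $j(v)$ be the number of rigid neighbors of $v$, and put
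\[
g(y)=\begin{cases}p-q=q-1+dq&\text{if $y$ is rigid,}\\ p-(d+1)q=q-1&\text{if $y$ is flexible.}\end{cases}
\]
To \emph{delete} a color $\alpha$ at $y$ is to replace $\kappa_y(\alpha)$ by $0$. This lowers the term of $y$ in the potential by at most $p-g(y)$.

\begin{lemma}\label{gap}
For every nonempty proper subset $X$ of $V$,
\[
\rho(V)\le\rho(X)-1-\sum_{\substack{xy\in E(G)\\ x\in X,\ y\notin X}}g(y).
\]
\end{lemma}

\begin{proof}
We use induction on $|V\setminus X|$. Take a $\kappa$-coloring of $G[X]$. At each $y\notin X$, delete the colors of its neighbors in $X$, and call the resulting assignment $\kappa'$. Then $G-X$ has no $\kappa'$-coloring, so $(G[K],\kappa')$ is critical for some nonempty $K\subseteq V\setminus X$. By minimality, $\rho_{\kappa'}(K)\le-1$. With both sums below taken over the edges $xy$ with $x\in X$ and $y\in K$, we get
\[
\rho(X\cup K)\le\rho(X)+\rho_{\kappa'}(K)+\sum\bigl(p-g(y)-p\bigr)\le\rho(X)-1-\sum g(y).
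\]
If $X\cup K=V$, we are done. Otherwise apply the induction hypothesis to $X\cup K$. The sum for $X\cup K$ includes every edge from $X$ to $V\setminus(X\cup K)$, and all its terms are positive.
\end{proof}

\begin{lemma}\label{cut}
$G$ has no cut vertex.
\end{lemma}

\begin{proof}
Suppose that $G=G[V_1]\cup G[V_2]$, where $V_1\cap V_2=\{v\}$ and $|V_1|,|V_2|\ge2$. For a color $\alpha$ and $i\in\{1,2\}$, consider the colorings of $G[V_i]$ that give $v$ the color $\alpha$ and satisfy the condition of a $\kappa$-coloring at all other vertices. Let $m_i(\alpha)$ be the least number of neighbors of $v$ colored $\alpha$ in such a coloring, or $\infty$ if there is no such coloring.

Since $G$ has no $\kappa$-coloring, $m_1(\alpha)+m_2(\alpha)\ge\kappa_v(\alpha)$. So we can write $\kappa_v(\alpha)=a_1(\alpha)+a_2(\alpha)$ with integers $0\le a_i(\alpha)\le m_i(\alpha)$. Let $\kappa^i$ be obtained from $\kappa$ by replacing $\kappa_v$ with $a_i$. Then $G[V_i]$ has no $\kappa^i$-coloring, so $(G[K_i],\kappa^i)$ is critical for some $K_i\subseteq V_i$. We have $v\in K_i$, because $G-v$ has a $\kappa$-coloring. By minimality,
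\[
\rho(K_1\cup K_2)=\rho_{\kappa^1}(K_1)+\rho_{\kappa^2}(K_2)+1\le-1 .
\]
Lemma \ref{gap} now gives $\rho(V)\le-1$, a contradiction.
\end{proof}

For $v\in V$, put
\[
D(v)=q\,s(v)-1-\sum_{y\in N(v)}g(y)=q\,s(v)-1-(q-1)\deg(v)-dq\,j(v).
\]
Part (b) of the next lemma is the source of our gain over \cite{HW}.

\begin{lemma}\label{first}
{\rm (a)} Every vertex $v$ has $D(v)\ge1$.

{\rm (b)} If $v$ is flexible and has a flexible neighbor, then $D(v)\ge q+1$.
\end{lemma}

\begin{proof}
We define an assignment $\kappa'$ for $G-v$. For (a), choose $\alpha$ with $\kappa_v(\alpha)\ge1$ and delete $\alpha$ at every neighbor of $v$. For (b), choose $\alpha$ with $\kappa_v(\alpha)\ge2$ and a flexible neighbor $y_0$. Delete $\alpha$ at every neighbor of $v$ other than $y_0$, and put $\kappa'_{y_0}(\alpha)=\max\{\kappa_{y_0}(\alpha)-1,0\}$.

In both cases, a $\kappa'$-coloring of $G-v$ would extend to a $\kappa$-coloring of $G$ by giving $v$ the color $\alpha$. So $(G[K],\kappa')$ is critical for some nonempty $K\subseteq V\setminus\{v\}$, and $\rho_{\kappa'}(K)\le-1$ by minimality. Put $X=K\cup\{v\}$. As in Lemma \ref{gap},
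\begin{equation}\label{X}
\rho(X)\le\bigl(q\,s(v)-1\bigr)-1-\sum_{y\in N(v)\cap K}g(y).
\end{equation}

Suppose first that $X=V$. Then \eqref{X} reads $\rho(V)\le D(v)-1$, which gives (a). In case (b), the term of $y_0$ was lowered by at most $q$, whereas \eqref{X} allows for $p-g(y_0)=(d+1)q$. Hence $\rho(V)\le D(v)-1-dq$, which gives (b).

Now suppose that $X\ne V$. By Lemma \ref{cut}, $G-v$ is connected, so some edge joins $K$ to $V\setminus X$. This edge contributes at least $q-1$ to the sum in Lemma \ref{gap}. Combining that lemma with \eqref{X}, we obtain
\[
0\le\rho(V)\le\rho(X)-1-(q-1)-\sum_{y\in N(v)\setminus K}g(y)\le D(v)-1-q .
\]
This gives both (a) and (b).
\end{proof}

\begin{lemma}\label{types}
Let $v\in V$.

{\rm (C1)} If $v$ is rigid, then $j(v)=0$ and $\deg(v)=\ell(v)\ge2$.

{\rm (C2)} If $v$ is flexible and all its neighbors are rigid, then $\deg(v)=\ell(v)\ge2$.

{\rm (C3)} If $v$ is flexible and has a flexible neighbor, then $\deg(v)+d\,j(v)<s(v)$.
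\end{lemma}

\begin{proof}
Note that $\ell(v)-1\le k-1\le q-1$.

(C1) Here $s(v)=\ell(v)$, so
\[
D(v)=\ell(v)-1-(q-1)\bigl(\deg(v)-\ell(v)\bigr)-dq\,j(v).
\]
The claim follows from \eqref{low} and Lemma \ref{first}(a).

(C2) Here $j(v)=\deg(v)$ and $s(v)\le(d+1)\ell(v)$, so
\[
D(v)\le\ell(v)-1-(q-1+dq)\bigl(\deg(v)-\ell(v)\bigr).
\]
Again the claim follows from \eqref{low} and Lemma \ref{first}(a).

(C3) We can write
\[
D(v)=s(v)-1-(q-1)\bigl(\deg(v)+d\,j(v)-s(v)\bigr)-d\,j(v).
\]
If $\deg(v)+d\,j(v)\ge s(v)$, then $D(v)\le s(v)-1\le q$, contrary to Lemma \ref{first}(b).
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{pot}]
Let $U$ be the set of flexible vertices that have a flexible neighbor.

\smallskip
{\bf Case} $U\ne\emptyset$. Take a $\kappa$-coloring of $G-U$. At each $u\in U$, delete the colors of its neighbors outside $U$. These are exactly its $j(u)$ rigid neighbors. By (C3), the capacities remaining at $u$ sum to at least
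\[
s(u)-(d+1)j(u)>\deg(u)-j(u)=\deg_U(u).
\]
Lemma \ref{lovasz} colors $G[U]$ with these capacities, and we obtain a $\kappa$-coloring of $G$.

\smallskip
{\bf Case} $U=\emptyset$. By (C1), every edge now joins a rigid vertex to a flexible one, so $G$ is bipartite. By (C1) and (C2), $\deg(v)=\ell(v)\ge2$ for all $v$. With Lemma \ref{cut}, this shows that $G$ is $2$-connected and is neither complete nor an odd cycle. By Lemma \ref{ert}, $G$ has a proper coloring in which every vertex receives a color of positive capacity. This is a $\kappa$-coloring.

\smallskip
Both cases contradict the criticality of $(G,\kappa)$. This proves Theorem \ref{pot}, and with it Theorem \ref{madthm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Let $G$ be a plane counterexample with the least number $n$ of vertices, and fix lists of size $3$ from which it cannot be colored. Then $G$ is connected, and Theorem \ref{pot} with $k=3$ and $d=1$ gives $|E(G)|>\frac{29}{14}n$.

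As in (A1), all degrees are at least $3$. No two $3$-vertices are adjacent \cite{LSWZ}: otherwise we could color the rest of $G$ and give each of the two a color absent from its other two neighbors. So at least five edges leave each triangle. Their outer ends are distinct, since no two triangles are adjacent. Thus each triangle and its neighbors comprise at least eight vertices, and these sets are disjoint for distinct triangles.

The number $f_3$ of $3$-faces is therefore at most $n/8$. From $2|E(G)|\ge4|F(G)|-f_3$ and Euler's formula we get
\[
|E(G)|\le2n-4+\tfrac12f_3<\tfrac{33}{16}n<\tfrac{29}{14}n,
\]
a contradiction.
\end{proof}

\end{document}
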